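\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\arraystretch}{1.25}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Dias}{\mathsf{Dias}}
\newcommand{\Trias}{\mathsf{Trias}}
\newcommand{\Free}{\mathbf{Free}}
\newcommand{\Gen}{\mathfrak{G}}
\newcommand{\Rel}{\mathfrak{R}}
\newcommand{\tr}{\mathfrak{r}}
\newcommand{\ts}{\mathfrak{s}}
\newcommand{\tu}{\mathfrak{t}}
\newcommand{\Lt}{{\dashv}}
\newcommand{\Rt}{{\vdash}}
\newcommand{\Md}{{\perp}}
\DeclareMathOperator{\word}{word}
\DeclareMathOperator{\wt}{wt}
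\DeclareMathOperator{\hook}{hook}

\title[Pluriassociative operads: a short proof]{Pluriassociative operads:\\
a short proof of their presentation and Koszulity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    The pluriassociative operads $\Dias_\gamma$ are operads of words
    defined by Giraudo, the case $\gamma = 1$ being the diassociative
    operad of Loday. Giraudo's main theorem gives them a quadratic
    presentation and asserts that they are Koszul, with the hook syntax
    trees as a Poincar\'e-Birkhoff-Witt basis. We prove all of this by
    evaluating syntax trees in a second operad of words, built on the
    additive monoid of nonnegative integers. The only computation left
    is a table of five rows in arity three. Six more rows give a
    presentation and a Poincar\'e-Birkhoff-Witt basis of the
    pluritriassociative operads.
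\end{abstract}

\maketitle

\begin{footnotesize}
    \tableofcontents
\end{footnotesize}

\section*{Introduction}
Loday's dialgebras~\cite{Lod01} carry two associative products $\dashv$
and $\vdash$, and their operad is Koszul dual to the dendriform operad.
Using his construction $\T$ of operads from monoids~\cite{Gir15},
Giraudo~\cite{Gir16a} placed this operad in a family $\Dias_\gamma$,
$\gamma \geq 0$, of operads with $2\gamma$ binary generators. The central
result on this family is a presentation by quadratic
relations~\cite[Theorem~2.2.6]{Gir16a}, together with the fact that
$\Dias_\gamma$ is Koszul and has a Poincar\'e-Birkhoff-Witt (PBW) basis
made of the so-called hook syntax trees~\cite[Theorem~2.3.1]{Gir16a}. The
polydendriform operads of~\cite{Gir16b} are computed from this
presentation.
\medskip

The argument of~\cite{Gir16a} is the only one we know of (these results
are also expounded in~\cite{Gir17}). It goes through five lemmas and nine
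families of rewrite rules. Its core~\cite[Lemma~2.2.4]{Gir16a} brings an
arbitrary tree to a hook by an induction in which the hypothesis is applied
to both subtrees of the root, then again to an upper part of the resulting
tree, with four subcases to conclude. What comes out is that \emph{some}
sequence of rewritings ends. The Koszulity criterion invoked there needs
\emph{every} sequence to end, and the usual statistics are of no direct
help for this, because some rules turn a right comb into a left comb and
others do the opposite.
\medskip

We remove this induction altogether. Besides its value in $\Dias_\gamma$,
we give each syntax tree a \emph{weight}, which is a word of integers: it is
the value of the tree in $\T\N$ when
\[
    \Lt_a \mapsto 04 \qquad \mbox{and} \qquad \Rt_a \mapsto 11.
\]
Each rule lowers the weight in the lexicographic order. This one
observation shows that all sequences of rewritings end, that the hooks span
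the operad defined by the relations, and that they satisfy the order
condition of a PBW basis.
\medskip

Our debts are the following. The rules and the hooks are those
of~\cite{Gir16a}. Deducing a presentation from a terminating rule and a
comparison of its normal forms with a realization is a standard method,
found for instance in~\cite{Gir15,Gir18}. The idea of ordering trees through
the operad of words of an ordered monoid, and of breaking ties by the
path-lexicographic order, is due to Dotsenko~\cite{Dot20}, who applied it to
the Poisson operad. What we add is the weight above and the resulting proof.
We use no result of~\cite{Gir16a}. For Koszulity we rely, as~\cite{Gir16a}
does, on the general PBW criterion of Hoffbeck~\cite{Hof10}.
\medskip

Section~\ref{sec:tools} fixes the vocabulary and states this criterion.
Section~\ref{sec:dias} contains the proof
(Theorems~\ref{thm:presentation} and~\ref{thm:koszul}).
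Section~\ref{sec:trias} is a complement, on which nothing else depends. It
applies the same argument to the pluritriassociative operads, for which
the proofs are omitted in~\cite{Gir16a}, and corrects the PBW basis proposed
there.
\bigskip

{\it Notations and general conventions.}
Operads are nonsymmetric and linear over a fixed field; see~\cite{LV12} for
background. We write $\N$ for the additive monoid of nonnegative integers,
$[n]$ for $\{1, \dots, n\}$, and $x_i$ for the $i$th letter of a word $x$.
Words on $\N$ of equal length are compared lexicographically: $x < x'$ if
$x_j < x'_j$ at the first position $j$ where they differ. For each length,
this is a well-order.

\section{Preliminaries: words, trees, and orders} \label{sec:tools}
This section gathers known material on operads of words and on free
operads.

\subsection{Operads of words}
Given a monoid $(\M, \bullet)$, the operad $\T\M$ of~\cite{Gir15} has for
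basis in arity $n \geq 1$ the words of length $n$ on $\M$. If $x$ and $y$
have lengths $n$ and $m$, then
\begin{equation}
    x \circ_i y := x_1 \dots x_{i - 1} \,
    (x_i \bullet y_1) \dots (x_i \bullet y_m) \, x_{i + 1} \dots x_n.
\end{equation}
For example, $04 \circ_2 11 = 055$ in $\T\N$. The next lemma is a special
case of an observation of~\cite{Dot20}.

\begin{Lemma} \label{lem:monotone}
    For words of $\T\N$, $x < x'$ implies $x \circ_i y < x' \circ_i y$, and
    $y < y'$ implies $x \circ_i y < x \circ_i y'$.
\end{Lemma}
\begin{proof}
    Let $j$ be the first position where $x$ and $x'$ (resp. $y$ and $y'$)
    differ. The two composites agree up to the first letter coming from this
    position, and there they differ by $x'_j - x_j$ (resp. $y'_j - y_j$),
    which is positive.
\end{proof}

\subsection{Free operads and Koszulity}

\subsubsection{Syntax trees and rewritings}
Let $\Gen$ be a finite set of binary generators. A basis of the free operad
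$\Free(\Gen)$ is formed by the \emph{syntax trees}, or \emph{trees} for
short: planar binary trees with internal nodes labeled on $\Gen$. The tree
$\ts \circ_i \tu$ is obtained by grafting $\tu$ on the $i$th leaf of $\ts$.
Each edge between two internal nodes of a tree determines a tree of arity
$3$ made of these two nodes, which we call a \emph{pattern} of the tree.
\medskip

Consider a set of rules $\ts \to \tu$ between trees of arity $3$. A
\emph{rewriting} replaces a pattern $\ts$ by $\tu$, that is, it has the form
\begin{equation} \label{equ:step}
    \tr \circ_i \bigl(\ts \circ (\tr_1, \tr_2, \tr_3)\bigr)
    \enspace \to \enspace
    \tr \circ_i \bigl(\tu \circ (\tr_1, \tr_2, \tr_3)\bigr)
\end{equation}
for some trees $\tr$, $\tr_1$, $\tr_2$, $\tr_3$. Both sides
of~\eqref{equ:step} are equal modulo the operad ideal generated by
$\ts - \tu$. A tree is a \emph{normal form} if none of its patterns is the
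left member of a rule. The rules are \emph{convergent} if there is no
infinite sequence of rewritings and each tree leads to only one normal form.

\subsubsection{Poincar\'e-Birkhoff-Witt bases} \label{subsubsec:pbw}
A total order $\preccurlyeq$ on the trees of each arity is
\emph{compatible} if $\ts \preccurlyeq \ts'$ and $\tu \preccurlyeq \tu'$
imply $\ts \circ_i \tu \preccurlyeq \ts' \circ_i \tu'$. Such orders exist,
for instance the path-lexicographic order~\cite[Proposition~3.5]{Hof10},
whose definition we shall not need.
\medskip

Let $\Op := \Free(\Gen)/\langle \Rel \rangle$, where $\Rel$ is a subspace of
$\Free(\Gen)(3)$. A set $B$ of trees representing a basis of $\Op$ is a
\emph{PBW basis} if, for some compatible order,
\begin{enumerate}
    \item[(P1)] each tree outside $B$ is equal in $\Op$ to a linear
    combination of smaller trees of $B$;
    \item[(P2)] a tree is in $B$ if and only if all its patterns are in $B$.
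\end{enumerate}
Hoffbeck's criterion states that \emph{an operad with a PBW basis is
Koszul}~\cite[Theorem~3.10 and Section~6]{Hof10}; see also~\cite{DK10}.
(He writes (P1) for the opposite order, which is compatible as well.)

\section{Pluriassociative operads} \label{sec:dias}
An integer $\gamma \geq 0$ is fixed from now on.

\subsection{Construction and two evaluations}

\subsubsection{Words and weights}
Let $\M_\gamma$ be the monoid $\{0\} \cup [\gamma]$ with product $\max$ and
unit $0$. By definition, $\Dias_\gamma$ is the suboperad of $\T\M_\gamma$
generated by the words $0a$ and $a0$ for $a \in [\gamma]$. Set
$\Gen_\gamma := \{\Lt_a, \Rt_a : a \in [\gamma]\}$. By freeness, there are
two operad morphisms
\begin{align}
    \word &: \Free(\Gen_\gamma) \to \T\M_\gamma,
        & \Lt_a &\mapsto 0a, & \Rt_a &\mapsto a0, \\
    \wt &: \Free(\Gen_\gamma) \to \T\N,
        & \Lt_a &\mapsto 04, & \Rt_a &\mapsto 11.
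\end{align}
Both send each tree to a single word, and the image of $\word$ is
$\Dias_\gamma$. We call $\wt(\tu)$ the \emph{weight} of $\tu$. (In this
section $02$ would do as well as $04$; the letter $4$ is chosen in view of
Section~\ref{sec:trias}.)

\subsubsection{Hook syntax trees}
To each word $x$ on $\M_\gamma$ with exactly one $0$ we attach a tree
$\hook(x)$, called a \emph{hook}. The tree $\hook(0)$ is the leaf, and for
$a \in [\gamma]$ and possibly empty words $u$, $v$ on $[\gamma]$,
\begin{equation}
    \hook(a u 0) := \Rt_a \circ_2 \hook(u0),
    \qquad
    \hook(u 0 v a) := \Lt_a \circ_1 \hook(u0v).
\end{equation}
Thus the hooks are the trees obtained by grafting a right comb of nodes
$\Rt$ on the first leaf of a left comb of nodes $\Lt$, with arbitrary
indices, each comb being possibly a leaf. As $a0 \circ_2 y = ay$ and
$0a \circ_1 y = ya$ in $\T\M_\gamma$, we have
\begin{equation} \label{equ:section}
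    \word(\hook(x)) = x.
\end{equation}

\subsection{Presentation by generators and relations}

\subsubsection{Five rules}
For all $a, b \in [\gamma]$, with $c := \max(a, b)$, consider the rules
$\ts \to \tu$ below. The other columns are read off from the definition of
$\circ_i$ in $\T\M_\gamma$ and in $\T\N$.
\begin{equation} \label{equ:table}
    \begin{array}{ccc|c|ccc}
        \ts & & \tu & \word(\ts) = \word(\tu) & \wt(\ts) & & \wt(\tu)
            \\ \hline
        \Rt_a \circ_2 \Lt_b & \to & \Lt_b \circ_1 \Rt_a
            & a0b & 115 & > & 114 \\
        \Lt_a \circ_2 \Rt_b & \to & \Lt_a \circ_1 \Lt_c
            & 0ca & 055 & > & 044 \\
        \Lt_a \circ_2 \Lt_b & \to & \Lt_c \circ_1 \Lt_a
            & 0ac & 048 & > & 044 \\
        \Rt_a \circ_1 \Lt_b & \to & \Rt_a \circ_2 \Rt_c
            & ac0 & 151 & > & 122 \\
        \Rt_a \circ_1 \Rt_b & \to & \Rt_c \circ_2 \Rt_a
            & ca0 & 221 & > & 122
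    \end{array}
\end{equation}
Let $\Rel_\gamma$ be the span of the differences $\ts - \tu$ of these rules.

\begin{Lemma} \label{lem:rules}
    A rewriting preserves the word of a tree and strictly lowers its weight.
    The normal forms are exactly the hooks.
\end{Lemma}
\begin{proof}
    Apply the morphisms $\word$ and $\wt$ to~\eqref{equ:step}. The first
    assertion follows from~\eqref{equ:table} and Lemma~\ref{lem:monotone}.
    By the first column of~\eqref{equ:table}, a tree is a normal form if and
    only if the right child of each $\Lt$ is a leaf, the left child of each
    $\Rt$ is a leaf, and the right child of each $\Rt$ is a leaf or a $\Rt$.
    From the root down, such a tree is a left comb of nodes $\Lt$ followed
    by a right comb of nodes $\Rt$, and conversely.
\end{proof}

\subsubsection{The presentation}

\begin{Theorem} \label{thm:presentation}
    For any $\gamma \geq 0$, the morphism $\word$ induces an isomorphism
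    \[
        \Free(\Gen_\gamma)/\langle \Rel_\gamma \rangle
        \simeq \Dias_\gamma.
    \]
    The rules~\eqref{equ:table} are convergent, and the hooks represent a
    basis of $\Dias_\gamma$, namely the words with exactly one $0$.
\end{Theorem}
\begin{proof}
    Weights cannot decrease forever. Hence, by Lemma~\ref{lem:rules}, any
    sequence of rewritings starting from a tree $\tu$, pursued as long as
    possible, ends at a hook having the same word as $\tu$.
    By~\eqref{equ:section}, this hook is $\hook(\word(\tu))$. So the rules
    are convergent, and the hooks span the quotient. The morphism $\word$
    vanishes on $\Rel_\gamma$, so it is defined on the quotient, and
    by~\eqref{equ:section} it sends this spanning family to pairwise
    distinct words, which are linearly independent. It is therefore
    an isomorphism from the quotient onto its image $\Dias_\gamma$.
\end{proof}

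Separating the cases $a < b$ and $b \leq a$ in the last four rows
of~\eqref{equ:table} gives the relations in the form
of~\cite[Theorem~2.2.6]{Gir16a}:
\begin{align*}
    &\Lt_b \circ_1 \Rt_a = \Rt_a \circ_2 \Lt_b
        && \mbox{for all } a, b, \\
    &\Lt_a \circ_1 \Lt_b = \Lt_a \circ_2 \Rt_b, \qquad
     \Rt_a \circ_1 \Lt_b = \Rt_a \circ_2 \Rt_b
        && \mbox{for } a < b, \\
    &\Lt_b \circ_1 \Lt_a = \Lt_a \circ_2 \Lt_b, \qquad
     \Rt_a \circ_1 \Rt_b = \Rt_b \circ_2 \Rt_a
        && \mbox{for } a < b, \\
    &\Lt_a \circ_1 \Lt_a = \Lt_a \circ_2 \Lt_b = \Lt_a \circ_2 \Rt_b
        && \mbox{for } b \leq a, \\
    &\Rt_a \circ_1 \Lt_b = \Rt_a \circ_1 \Rt_b = \Rt_a \circ_2 \Rt_a
        && \mbox{for } b \leq a.
\end{align*}
We also recover $\dim \Dias_\gamma(n) = n \gamma^{n - 1}$.

\subsection{Koszulity}

\begin{Theorem} \label{thm:koszul}
    For any $\gamma \geq 0$, the hooks form a PBW basis of $\Dias_\gamma$,
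    and $\Dias_\gamma$ is Koszul.
\end{Theorem}
\begin{proof}
    Order the trees of each arity by weight, breaking ties by the
    path-lexicographic order. This order is compatible. Indeed, let
    $\ts \preccurlyeq \ts'$ and $\tu \preccurlyeq \tu'$. If
    $\wt(\ts) < \wt(\ts')$ or $\wt(\tu) < \wt(\tu')$, then
    $\wt(\ts \circ_i \tu) < \wt(\ts' \circ_i \tu')$ by
    Lemma~\ref{lem:monotone}. Otherwise all three comparisons are made by
    the path-lexicographic order, which is compatible.

    The hooks represent a basis by Theorem~\ref{thm:presentation}. Any other
    tree is rewritten into a hook of smaller weight, which gives (P1).
    Finally, the hooks are the trees with no left member among their
    patterns, and a tree of arity $3$ is a hook exactly when it is not a
    left member. This gives (P2), and Hoffbeck's criterion applies.
\end{proof}

The weight ignores the indices of the generators, and no property of $\max$
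other than associativity has been used. Both theorems thus hold, with the
same proofs, when $([\gamma], \max)$ is replaced by any finite semigroup
$(S, \bullet)$: take for $0$ a unit adjoined to $S$, and set
$c := a \bullet b$ in~\eqref{equ:table}.

\section{Pluritriassociative operads} \label{sec:trias}
The operad $\Trias_\gamma$ of~\cite[Section~4]{Gir16a} is the suboperad of
$\T\M_\gamma$ generated by $\Dias_\gamma$ and the word $00$. For
$\gamma = 1$, it is the triassociative operad~\cite{LR04}.

\subsection{Six more rules}
Add a generator $\Md$ to $\Gen_\gamma$, and set $\word(\Md) := 00$ and
$\wt(\Md) := 02$. Add to~\eqref{equ:table} the following rules, for all
$a \in [\gamma]$.
\begin{equation} \label{equ:table_trias}
    \begin{array}{ccc|c|ccc}
        \ts & & \tu & \word(\ts) = \word(\tu) & \wt(\ts) & & \wt(\tu)
            \\ \hline
        \Md \circ_2 \Md & \to & \Md \circ_1 \Md
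            & 000 & 024 & > & 022 \\
        \Md \circ_2 \Lt_a & \to & \Lt_a \circ_1 \Md
            & 00a & 026 & > & 024 \\
        \Rt_a \circ_2 \Md & \to & \Md \circ_1 \Rt_a
            & a00 & 113 & > & 112 \\
        \Md \circ_1 \Lt_a & \to & \Md \circ_2 \Rt_a
            & 0a0 & 042 & > & 033 \\
        \Lt_a \circ_2 \Md & \to & \Lt_a \circ_1 \Lt_a
            & 0aa & 046 & > & 044 \\
        \Rt_a \circ_1 \Md & \to & \Rt_a \circ_2 \Rt_a
            & aa0 & 131 & > & 122
    \end{array}
\end{equation}
The differences $\ts - \tu$ of the two tables span the space of relations
stated in~\cite[Theorem~4.2.1]{Gir16a}.
\medskip

A word $x$ on $\M_\gamma$ with $k \geq 1$ letters $0$ factors uniquely as
$u^{(1)} 0 \dots u^{(k)} 0 v$, where the $u^{(j)}$ and $v$ are words on
$[\gamma]$. Denoting by $\mathfrak{c}_k$ the left comb of nodes $\Md$ with
$k$ leaves, we define the \emph{layered tree} of $x$ as
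\begin{equation}
    \hook(0v) \circ_1 \Bigl(\mathfrak{c}_k \circ
    \bigl(\hook(u^{(1)}0), \dots, \hook(u^{(k)}0)\bigr)\Bigr).
\end{equation}
Its word is $x$, by~\eqref{equ:section} and because
$\word(\mathfrak{c}_k)$ consists of $k$ letters $0$.

\subsection{Presentation and Koszulity}

\begin{Theorem} \label{thm:trias}
    For any $\gamma \geq 0$, the operad $\Trias_\gamma$ is presented by the
    generators $\Gen_\gamma \cup \{\Md\}$ and the relations $\ts = \tu$
    of~\eqref{equ:table} and~\eqref{equ:table_trias}. The layered trees form
    a PBW basis of $\Trias_\gamma$, which is therefore Koszul.
\end{Theorem}
\begin{proof}
    A tree is now a normal form if and only if the right child of each $\Lt$
    and the left child of each $\Rt$ are leaves, the right child of each
    $\Rt$ and of each $\Md$ is a leaf or a $\Rt$, and the left child of a
    $\Md$ is never a $\Lt$. From the root down, such a tree is a left comb of
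    nodes $\Lt$, whose first leaf carries a left comb of nodes $\Md$, whose
    leaves carry right combs of nodes $\Rt$, each comb being possibly a
    leaf. So the normal forms are the layered trees, and these have pairwise
    distinct words. By the two tables and Lemma~\ref{lem:monotone},
    rewritings preserve words and lower weights. The proofs of
    Theorems~\ref{thm:presentation} and~\ref{thm:koszul} use nothing else,
    and they apply with layered trees in place of hooks.
\end{proof}

In~\cite[Theorem~4.2.2]{Gir16a}, the PBW basis is said to be the set of
\emph{extended hooks}. These are the left combs of nodes $\Md$ whose first
leaf carries any hook and whose other leaves carry hooks of the form
$\hook(0v)$. They do represent a linear basis of $\Trias_\gamma$, but they
violate (P2) as soon as $\gamma \geq 1$: the tree
$\Md \circ_2 (\Lt_1 \circ_1 \Rt_1)$ is not an extended hook, whereas its two
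patterns $\Md \circ_2 \Lt_1$ and $\Lt_1 \circ_1 \Rt_1$ are. This is why we
use layered trees instead.

\end{document}
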